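\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gref}{g_{\mathrm{ref}}}
\newcommand{\qref}{Q_{\mathrm{ref}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{A short construction of stochastic conformal flows}
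\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Piazza's theorem that the stochastic normalized $Q$ flow (NQF) and Liouville $Q$ flow (LQF) have weak solutions in the whole subcritical range of the noise. The main simplification is in recovering a Gaussian field from its multiplicative chaos. We do this with a variational formula and the Gaussian Poincar\'e inequality, without charts, scaling or decorrelation estimates. The two flows are then constructed together from a one-variable integration by parts. The proof also removes two hypotheses: the manifold need not be locally conformally flat, and the prescribing function for LQF may have any sign.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M,\gref)$ be a closed Riemannian manifold of even dimension $n$. A conformal flow is an evolution of metrics $g_t=e^{2\phi_t}\gref$. It can be described either by the conformal factor $\phi_t$ or by the volume measure $\omega_t=e^{n\phi_t}m$, where $m$ is the volume measure of $\gref$. The basic example is the Ricci flow on a surface. Dub\'edat and Shen (\cite{DS22}) constructed weak solutions to a stochastic version of that flow, and Piazza (\cite{Pia25}) extended their result to the $Q$-curvature flow in all even dimensions. Our aim is to give a simpler proof of Piazza's theorem. We begin by recalling its setting.

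\begin{remark}
We write $\omega(h)$ for the integral of a function $h$ against a measure $\omega$. The pairing of distributions with smooth functions that extends $m(\phi h)$ is written $\langle\phi,h\rangle$.
\end{remark}

\subsection{Q-curvature}

A metric $g$ on $M$ has a $Q$-curvature $Q_g\in C^\infty(M)$ and a co-polyharmonic operator $P_g$ (\cite{GJMS92,Bra95}). The latter is a symmetric differential operator which annihilates constants and has leading term $(-\Delta_g)^{n/2}$. We abbreviate $P_{\gref}$ to $P$. If $g=e^{2\phi}\gref$, then
\[
 Q_g=e^{-n\phi}(\qref+P\phi)\;,
\]
so the total curvature $Q_g(1)=\int_MQ_g\,d\omega_g$ depends only on the conformal class. For the round sphere it equals
\[
 \Lambda_n=(4\pi)^{n/2}(n/2-1)!\;.
\]
Given a parameter $\rho\ge1$, we consider the following conditions on the conformal class.
\begin{enumerate}
 \item[(A1)] $P$ is non-negative, and its kernel consists of the constants.
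 \item[(A2)] $\qref(1)<\Lambda_n$.
 \item[(A2$'$)] $\rho\,\qref(1)<\Lambda_n$.
\end{enumerate}
Note that (A2$'$) implies (A2). Under (A1) and (A2), Brendle (\cite{Bre03}) showed that the class contains a metric of constant $Q$-curvature. As in \cite{Pia25}, we take such a metric as $\gref$.

\subsection{The stochastic Q flows}

Fix a prescribing function $f\in C^\infty(M)$ and a noise strength $\sigma>0$. The $Q$ flow moves $\phi_t$ with velocity $-(Q_t-cf)$. The choice $c=Q_t(1)/\omega_t(f)$, for $f>0$, gives the normalized $Q$ flow, and $c=1$ gives the Liouville $Q$ flow. Their stochastic versions are obtained by adding $\sigma$ times a noise which is white with respect to $dt\,\omega_t(dx)$. Tested against $h\in C^\infty(M)$, the equation of \cite{Pia25} for NQF is
\begin{equation}\label{nqf}
 d\omega_t(h)=-n\Big(\langle\phi_t,Ph\rangle+\qref\,m(h)-\frac{\qref(1)}{\omega_t(f)}\,\omega_t(fh)\Big)dt+n\sigma\sqrt{\omega_t(h^2)}\,dB^h_t\;,
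\end{equation}
where we have used $Q_t(1)=\qref(1)$. The equation for LQF carries the additional parameter $\rho$:
\begin{equation}\label{lqf}
 d\omega_t(h)=-n\big(\langle\phi_t,Ph\rangle+\rho\,\qref\,m(h)-\omega_t(fh)\big)dt+n\sigma\sqrt{\omega_t(h^2)}\,dB^h_t\;.
\end{equation}
In both equations $B^h$ is a standard Brownian motion. The conformal factor is now only a distribution, and $\omega_t=e^{n\phi_t}m$ is a Gaussian multiplicative chaos. For these to be closed equations for $\omega_t$, one must prove that the chaos determines the conformal factor.

\subsection{Weak solutions}

Let $\CM$ be the space of nonzero finite positive Borel measures on $M$, with the weak topology. It is locally compact, separable and metrizable, and it is exhausted by the compact sets
\[
 K_k=\{\omega\in\CM:\ 1/k\le\omega(1)\le k\}\;,\qquad k\ge1\;.
\]
We use its point at infinity $\delta$ as a cemetery state, and write $\zeta$ for the time at which a process reaches $\delta$.

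\begin{definition}\label{weak}
A \emph{weak solution to NQF (resp.\ LQF)} is a Markov process $((\omega_t)_{t\ge0},(P_z)_{z\in\CM})$ on $\CM$, with cemetery $\delta$ and $P_z(\omega_0=z)=1$, which has the following property for $\nu$-almost every $z$. Under $P_z$, equation \eqref{nqf} (resp.\ \eqref{lqf}) holds on $[0,\zeta)$ for every $h\in C^\infty(M)$, with $\phi_t$ the conformal factor of $\omega_t$.
\end{definition}

This is the notion used in \cite{Pia25}. The conformal factor of a measure and the symmetrizing measure $\nu$ are defined in Section~\ref{measures}. As usual, the probability space may be enlarged to continue $B^h$ after time $\zeta$.

\begin{theorem}\label{main}
Let $(M,\gref)$ be a closed manifold of even dimension $n$ with constant $Q$-curvature which satisfies (A1), and let $0<\sigma^2<2\Lambda_n/n$.
\begin{enumerate}[(i)]
 \item If (A2) holds, then NQF has a weak solution for every positive $f\in C^\infty(M)$.
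 \item If (A2$'$) holds, then LQF has a weak solution for every $f\in C^\infty(M)$.
\end{enumerate}
In both cases the solution is a $\nu$-symmetric diffusion, and the equations hold for quasi-every initial condition.
\end{theorem}

The main theorem of \cite{Pia25} is this existence statement under the further assumptions that $M$ is locally conformally flat and, in (ii), that $f\le0$. We also recover the conclusions drawn there about the total volume $V_t=\omega_t(1)$ and the invariance of $\nu$.

\begin{corollary}\label{volume}
For quasi-every initial condition, the solutions of Theorem~\ref{main} satisfy, on $[0,\zeta)$,
\begin{align*}
 dV_t&=n\sigma\sqrt{V_t}\,dB_t &&\text{for NQF}\;,\\
 dV_t&=-n\big(\rho\,\qref(1)-\omega_t(f)\big)dt+n\sigma\sqrt{V_t}\,dB_t &&\text{for LQF}\;.
\end{align*}
Almost surely on $\{\zeta<\infty\}$, we have $V_t\to0$ as $t\uparrow\zeta$. For LQF with $\sigma^2\le-2\rho\,\qref(1)/n$, the lifetime is almost surely infinite and $\nu$ is invariant.
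\end{corollary}

In Section~\ref{measures} we invert the chaos map and define $\nu$. Section~\ref{ibp-section} contains the integration-by-parts formula. In Section~\ref{dirichlet} we construct the process and prove Theorem~\ref{main}. In Section~\ref{discussion} we prove Corollary~\ref{volume} and review the hypotheses.

Let us compare this with earlier work. The use of a Dirichlet form on $\CM$, with cylinder functions of the measure as a core, is due to \cite{DS22}. The two symmetrizing measures and their forms are those of \cite{Pia25}, built on the chaos of \cite{DHKS24}. The longest part of Piazza's argument is the inversion of the chaos map. Such an inversion was first obtained in the plane by Berestycki, Sheffield and Sun (\cite{BSS23}), and then on Euclidean domains of any dimension by Vihko (\cite{Vih24}). Both take logarithms of local masses and show that the errors at different points decorrelate. For this, Vihko uses the decomposition of \cite{JSW19} to reduce to a scale-invariant field. Piazza extends that analysis to variable base densities, applies it in conformally flat charts, and glues the results.

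Section~\ref{inversion-section} replaces all of these steps. We retain from \cite{BSS23} the plan of finding a functional of the measure whose difference from the field has small variance. Our functional is a different one, chosen so that this difference has a small Lipschitz constant by construction. The tools involved are classical. The behaviour of chaos under Cameron--Martin shifts is the basis of Shamov's theory (\cite{Sha16}), infimal convolution is a standard device in concentration of measure (see \cite{Mau91}), and the first half of Lemma~\ref{tail} is the usual smoothing estimate for the Ornstein--Uhlenbeck semigroup. The new point is their use to invert the chaos map.

There are two smaller simplifications. In eigenfunction coordinates, a single one-variable integration by parts serves both flows. Also, we read the equation off the generator, so that Fukushima's decomposition and Revuz measures are not needed. Beyond textbook material we quote only Propositions~\ref{chaos} and~\ref{hunt}: the existence and moments of the chaos, and the diffusion associated with a Dirichlet form. The proof in \cite{Pia25} rests on the same two sources.

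\section{Construction of the symmetrizing measures}\label{measures}

We work under the hypotheses of Theorem~\ref{main}, and set $\rho=1$ in the case of NQF. Define
\[
 \kappa=\frac{n^2\sigma^2}{2}\;,\qquad \gamma=\sqrt{\frac{2\kappa}{\Lambda_n}}\;,\qquad q=\frac{n\rho\,\qref(1)}{\kappa}\;.
\]
The bound on $\sigma$ and the curvature condition (A2) or (A2$'$) say exactly that
\begin{equation}\label{parameters}
 \gamma<\sqrt{2n}\qquad\text{and}\qquad q<2n/\gamma^2\;.
\end{equation}

\subsection{Co-polyharmonic chaos in coordinates}

By ellipticity and (A1), $P$ has eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ and an orthogonal basis of smooth real eigenfunctions $(e_j)_{j\ge0}$. We normalize them by
\[
 e_0=1\;,\qquad m(e_j^2)=\kappa/\lambda_j\quad(j\ge1)\;.
\]
By Weyl's law and elliptic regularity, each $h\in C^\infty(M)$ has an expansion $h=\sum_jh_je_j$ which converges in $C^\infty(M)$, with $h_j$ decaying faster than any power of $j$. In particular, the span of the $e_j$ is dense in $C(M)$. We call a finitely supported real sequence $a=(a_j)_{j\ge0}$ a \emph{shift}. We write $|a|$ for its Euclidean norm and put $\hat a=\sum_ja_je_j$.

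Let $\PP$ be the law of a sequence $\xi=(\xi_j)_{j\ge0}$ of independent standard Gaussians. The functions $\psi_N=\gamma^{-1}\sum_{j=1}^N\xi_je_j$ are the partial sums of the co-polyharmonic Gaussian field $\psi$, whose covariance on mean-zero functions is $(2P/\Lambda_n)^{-1}$. We use the following instance of Kahane's theory (\cite{Kah85}).

\begin{proposition}[\cite{DHKS24}, Theorem 4.1 and the eigenbasis approximation in Section 4]\label{chaos}
Assume (A1) and let $0<\beta<\sqrt{2n}$. Almost surely, the measures $\exp(\beta\psi_N-\frac{\beta^2}{2}\E[\psi_N^2])\,m$ converge weakly to a measure $M^\beta(\psi)$. This measure has mean $m$, and $\E[M^\beta(\psi)(1)^p]<\infty$ for all $p\in(-\infty,2n/\beta^2)$.
\end{proposition}

The total masses of the approximating measures form a non-negative martingale whose limit has the same mean. They are therefore conditional expectations of the limit, and so are bounded in $L^p$ for $1\le p<2n/\beta^2$.

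We now include the constant mode. Put
\[
 X_N=\sum_{j=0}^N\big(\xi_je_j-\tfrac12e_j^2\big)\;,\qquad \Theta(\xi)=\sum_{j\ge1}j^{-2}|\xi_j|\;.
\]
Let $\Omega$ be the Borel set of $\xi$ for which $\Theta(\xi)<\infty$ and $e^{X_N}m$ converges weakly to a measure $\omega^\xi$ of full support. Then $\PP(\Omega)=1$. Indeed, $\Theta$ has moments of all positive orders, and the event that the limit charges a given nonempty open set is a tail event of positive probability. For $\xi\in\Omega$, define a distribution $\phi^\xi$ by
\[
 n\phi^\xi=-\tfrac12+\sum_{j\ge0}\xi_je_j\;.
\]
With $\gamma c=\xi_0-\frac12$ we have $n\phi^\xi=\gamma(\psi+c)$ and $\omega^\xi=e^{\gamma c}M^\gamma(\psi)$. This is the meaning given to $\omega=e^{n\phi}m$ in \cite{Pia25}. We have $\E\,\omega^\xi=m$. Directly from the definition, $\Omega$ is invariant under shifts, and
\begin{equation}\label{shift}
 \omega^{\xi+a}=e^{\hat a}\omega^\xi\qquad\text{for every $\xi\in\Omega$ and every shift $a$}\;.
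\end{equation}

\subsection{Inversion of the chaos map}\label{inversion-section}

For a finite signed measure $\mu$ on $M$, let $\|\mu\|_*=(\sum_{j\ge0}\mu(e_j)^2)^{1/2}$. When this is finite, $|\mu(\hat a)|\le\|\mu\|_*|a|$ for every shift $a$. The first lemma says that removing the low modes from the chaos brings it close to $m$ in this norm.

\begin{lemma}\label{tail}
For every $h\in C(M)$, we have $\E\|he^{-X_N}\omega^\xi-hm\|_*\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We first show that $\E\|h\omega^\xi\|_*<\infty$. Choose $s>0$ and $p>1$ such that $\beta=\gamma\sqrt{1+s^2}$ satisfies $p<2n/\beta^2$. Let $\eta$ be an independent copy of $\xi$, and set
\[
 Z_N=\int_Mh\exp\Big(X_N+\sum_{j=0}^N\big(s\eta_je_j-\tfrac12s^2e_j^2\big)\Big)dm\;.
\]
The sequence $\xi+s\eta$ has the law of $\sqrt{1+s^2}\,\xi$. Thus $Z_N$ is the integral of $h$ against the $N$th approximation to a chaos with parameter $\beta$, times an independent lognormal factor coming from $j=0$. It follows that $\sup_N\E|Z_N|^p<\infty$.

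Write $\E_\eta$ for integration in $\eta$ with $\xi$ fixed. For $j\le N$ we have $\E_\eta[\eta_jZ_N]=s\,m(he^{X_N}e_j)$. For a unit vector $a\in\R^{N+1}$, H\"older's inequality then gives
\[
 s\sum_{j=0}^Na_j\,m(he^{X_N}e_j)=\E_\eta\Big[Z_N\sum_{j=0}^Na_j\eta_j\Big]\le C_p\big(\E_\eta|Z_N|^p\big)^{1/p}\;.
\]
Take the supremum over $a$ and then the expectation in $\xi$. This bounds $\E(\sum_{j\le N}m(he^{X_N}e_j)^2)^{1/2}$ uniformly in $N$, and Fatou's lemma yields $\E\|h\omega^\xi\|_*<\infty$.

Now let $v_j=\omega^\xi(he_j)$. The measure $e^{-X_N}\omega^\xi$ depends only on $(\xi_i)_{i>N}$, and $\E e^{X_N(x)}=1$ for each $x\in M$. Hence
\[
 (he^{-X_N}\omega^\xi-hm)(e_j)=\E[v_j\mid(\xi_i)_{i>N}]-\E v_j\;.
\]
For fixed $j$ this tends to zero in $L^1$, by reverse martingale convergence and Kolmogorov's zero-one law. By Jensen's inequality, the coordinates $j>J$ contribute at most $2\,\E(\sum_{j>J}v_j^2)^{1/2}$ to the expected norm, uniformly in $N$. By the first part of the proof, this bound tends to zero as $J\to\infty$.
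\end{proof}

The second lemma is a standard form of the Gaussian Poincar\'e inequality. We derive it from the finite-dimensional statement (see \cite{Bog98}) that an $\eps$-Lipschitz function of a standard Gaussian vector has variance at most $\eps^2$.

\begin{lemma}\label{poincare}
Let $G$ be a real Borel function on a shift-invariant Borel set of full $\PP$-measure. Suppose that $|G(\xi+a)-G(\xi)|\le\eps|a|$ for all $\xi$ in this set and all shifts $a$. Then $G\in L^2(\PP)$ and $\Var G\le\eps^2$.
\end{lemma}

\begin{proof}
Extend $G$ by zero, which preserves the Lipschitz bound. If $G$ is bounded, integrating out $(\xi_i)_{i>N}$ gives an $\eps$-Lipschitz function of $\xi_0,\dots,\xi_N$, and the claim follows by martingale convergence. In general, apply this to the truncations $G_R=(-R)\vee(G\wedge R)$. For an independent copy $\eta$ of $\xi$ we get $\E(G_R(\xi)-G_R(\eta))^2\le2\eps^2$. By Fatou's lemma the same bound holds for $G$. Fubini's theorem then gives $G\in L^2(\PP)$, and the variance bound follows.
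\end{proof}

To motivate the next proof, suppose that $\omega=e^Xm$ with $X$ smooth, and let $h$ be smooth and positive. Pointwise minimization gives
\[
 \inf_{w\in C^\infty(M)}\{\omega(e^w)-m(hw)\}=m(hX)+m(h-h\log h)\;,
\]
which recovers $m(hX)$ from $\omega$. For a singular measure the infimum is $-\infty$. We will see that, for the chaos, an arbitrarily small penalty on $w$ makes it finite.

\begin{proposition}\label{inversion}
There is a Borel map $\Xi:\CM\to\Omega$ such that $\Xi(\omega^\xi)=\xi$ for $\PP$-almost every $\xi$.
\end{proposition}

\begin{proof}
Fix a positive $h\in C^\infty(M)$. For $\eps>0$, define
\[
 J_\eps(\omega)=\inf_a\big\{\omega(e^{\hat a})-m(h\hat a)+\eps|a|\big\}\in[-\infty,\infty)\;,
\]
where $a$ ranges over all shifts. As an infimum of continuous functions on $\CM$, it is upper semicontinuous and hence Borel.

We claim that $J_\eps(\omega^\xi)$ is almost surely finite. By Lemma~\ref{tail}, for almost every $\xi$ there is an $N$ such that the smooth positive function $u=he^{-X_N}$ satisfies $\|u\omega^\xi-hm\|_*\le\eps$. The tangent line inequality $e^w\ge uw+u-u\log u$ gives, for every shift $a$,
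\begin{align*}
 \omega^\xi(e^{\hat a})-m(h\hat a)+\eps|a|
 &\ge\omega^\xi(u-u\log u)+(u\omega^\xi-hm)(\hat a)+\eps|a|\\
 &\ge\omega^\xi(u-u\log u)\;.
\end{align*}
The last quantity is finite and does not depend on $a$, which proves the claim.

Let $\ell_h(\xi)=\sum_j\xi_j\,m(he_j)$, a series which converges absolutely on $\Omega$. By \eqref{shift},
\[
 G_\eps(\xi)\coloneqq J_\eps(\omega^\xi)-\ell_h(\xi)=\inf_a\big\{\omega^{\xi+a}(1)-\ell_h(\xi+a)+\eps|a|\big\}\;.
\]
The triangle inequality shows that $G_\eps(\xi+a)\le G_\eps(\xi)+\eps|a|$ for all $\xi\in\Omega$ and all shifts $a$. So the set where $G_\eps$ is finite is shift-invariant, and Lemma~\ref{poincare} gives $\Var G_\eps\le\eps^2$. These variances are summable along $\eps=1/k$, and therefore
\[
 \ell_h(\xi)=\lim_{k\to\infty}\big(J_{1/k}(\omega^\xi)-\E G_{1/k}\big)\qquad\text{almost surely}\;.
\]
Thus $\ell_h(\xi)$ agrees almost surely with a Borel function of $\omega^\xi$. Each $e_j$ is a difference of two smooth positive functions, so the same is true of $\xi_j=\ell_{e_j}(\xi)/m(e_j^2)$. These Borel functions are the coordinates of $\Xi$. Where they fail to define a point of $\Omega$, we let $\Xi$ be a fixed point of $\Omega$.
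\end{proof}

We call $\phi_\omega=\phi^{\Xi(\omega)}$ the \emph{conformal factor} of $\omega$. On the Borel set
\[
 \CM_*=\{\omega\in\CM:\ \omega^{\Xi(\omega)}=\omega\}\;,
\]
which contains $\omega^\xi$ almost surely, $\omega$ has full support and is the chaos of $n\phi_\omega$. From now on we also view $\xi_j$ and $\Theta$ as functions on $\CM$, by composing with $\Xi$.

\subsection{Symmetrizing measures for NQF and LQF}

Set
\[
 W(y)=q\log y\quad\text{for NQF}\;,\qquad W(y)=ny/\kappa\quad\text{for LQF}\;.
\]
In both cases $W(\omega(f))$ and $W'(\omega(f))$ are continuous on $\CM$, so they are bounded on each $K_k$. Let $\PP'$ be the law of $\xi'=(\xi_j)_{j\ge1}$. We define $\nu$ as the image under $\xi\mapsto\omega^\xi$ of the measure
\begin{equation}\label{nu}
 \exp\big(W(\omega^\xi(f))-q\xi_0\big)\,d\xi_0\,\PP'(d\xi')
\end{equation}
on $\Omega$. Up to a constant factor, this is the measure $\nu_{\mathrm{NQF}}$ or $\nu_{\mathrm{LQF}}$ of \cite{Pia25}. Since \eqref{nu} is equivalent to $\PP$, the identity $\Xi(\omega^\xi)=\xi$ holds almost everywhere for it, and $\nu(\CM\setminus\CM_*)=0$.

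\begin{lemma}\label{radon}
The measure $\nu$ is Radon and has full support. Moreover, $\Theta\one_{K_k}\in L^2(\nu)$ for every $k$.
\end{lemma}

\begin{proof}
We have $\omega^\xi(1)=e^{\xi_0}Z$, where $Z=e^{-1/2}M^\gamma(\psi)(1)$ depends only on $\xi'$. The substitution $v=e^{\xi_0}Z$ gives
\[
 \int_{K_k}(1+\Theta^2)\,d\nu\le C_k\,\E\big[(1+\Theta^2)Z^q\big]\int_{1/k}^kv^{-q-1}\,dv\;.
\]
This is finite by \eqref{parameters}, Proposition~\ref{chaos} and H\"older's inequality.

Shifts preserve the null sets of \eqref{nu}. By \eqref{shift}, $\supp\nu$ is therefore stable under multiplication by each $e^{\hat a}$. Being closed, it is stable under multiplication by any positive continuous function. It also contains a measure of full support. Such multiples of that measure approximate every finite positive combination of point masses, so they are dense in $\CM$.
\end{proof}

\section{Integration by parts}\label{ibp-section}

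Let $b_h(\omega)$ be the drift in \eqref{nqf} or \eqref{lqf}, evaluated at the measure $\omega$ and the conformal factor $\phi_\omega$. For $h=\sum_jh_je_j$, our normalizations give $n\langle\phi_\omega,Ph\rangle=\kappa\sum_{j\ge1}h_j\xi_j$ and $n\rho\,\qref\,m(h)=\kappa qh_0$. Hence, for both flows,
\begin{equation}\label{drift}
 b_h(\omega)=\kappa\Big(W'(\omega(f))\,\omega(fh)-qh_0-\sum_{j\ge1}h_j\xi_j\Big)\;.
\end{equation}
In particular,
\begin{equation}\label{drift-bound}
 |b_h|\le C_k(1+\Theta)\Big(\|h\|_\infty+\sup_{j\ge1}j^2|h_j|\Big)\qquad\text{on }K_k\;.
\end{equation}

\begin{definition}
Let $\CC$ be the algebra of functions on $\CM$ of the form
\[
 F(\omega)=p(\omega(e_0),\dots,\omega(e_N))\;,
\]
where $N\ge0$ and $p\in C^\infty(\R^{N+1})$ vanishes whenever its first argument lies outside some interval $[1/k,k]$. We write $F_j$ and $F_{ij}$ for the elements of $\CC$ obtained by replacing $p$ with $\partial_jp$ and $\partial_i\partial_jp$. The \emph{gradient} of $F$ is
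\[
 DF(\omega)=\sum_{j=0}^NF_j(\omega)\,e_j\in C^\infty(M)\;.
\]
\end{definition}

Each $F\in\CC$ is continuous and supported in some $K_k$. The value of $DF(\omega)$ at $x\in M$ is the derivative of $F$ at $\omega$ in the direction of the unit mass at $x$. So $DF$ does not depend on the representation of $F$, and it vanishes outside $\supp F$.

\begin{theorem}[Integration by parts]\label{ibp}
For all $G\in\CC$ and $j\ge0$,
\[
 \kappa\int_\CM\omega(e_jDG)\,\nu(d\omega)=-\int_\CM G\,b_{e_j}\,d\nu\;.
\]
\end{theorem}

\begin{proof}
Both integrands are bounded by a multiple of $(1+\Theta)\one_{K_k}$ for some $k$, so they are integrable by Lemma~\ref{radon}. Write the integrals in terms of \eqref{nu}, replace $\Xi(\omega^\xi)$ by $\xi$, and freeze every coordinate except $\xi_j$. By \eqref{shift}, $\omega^\xi(h)$ is a smooth function of $\xi_j$ with derivative $\omega^\xi(he_j)$. Thus $\partial_{\xi_j}G(\omega^\xi)=\omega^\xi(e_jDG)$.

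The density of \eqref{nu} in the variable $\xi_j$ is proportional to $e^U$, where
\[
 U=W(\omega^\xi(f))-\tfrac12\xi_j^2\quad(j\ge1)\;,\qquad U=W(\omega^\xi(f))-q\xi_0\quad(j=0)\;.
\]
By \eqref{drift}, $\kappa\,\partial_{\xi_j}U=b_{e_j}$. By Fubini's theorem, it remains to check that $\int_\R\partial_{\xi_j}(Ge^U)\,d\xi_j=0$, and for this it suffices that $Ge^U\to0$ as $|\xi_j|\to\infty$. For $j\ge1$ this holds because $Ge^{W(\omega(f))}$ is bounded. For $j=0$ it holds because $G(\omega^\xi)$ has compact support in $\xi_0$.
\end{proof}

\section{Dirichlet form analysis}\label{dirichlet}

We follow the terminology of \cite{FOT11}. A Dirichlet form $\CE$ on $L^2(\CM,\nu)$ is \emph{regular} if the compactly supported continuous functions in its domain are dense both in that domain and in $C_c(\CM)$. It is \emph{strongly local} if $\CE(F,G)=0$ for compactly supported $F,G$ with $G$ constant near $\supp F$. A statement holds \emph{quasi-everywhere} (q.e.) if it fails only on a set of zero capacity. Such sets are $\nu$-null and are stable under countable unions. We extend all functions on $\CM$ by zero at $\delta$.

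The next proposition is valid for any Radon measure of full support on a locally compact separable metric space. It applies to $(\CM,\nu)$ by Lemma~\ref{radon}.

\begin{proposition}[\cite{FOT11}]\label{hunt}
Let $\CE$ be a regular, strongly local Dirichlet form on $L^2(\CM,\nu)$ with generator $A$. There is a $\nu$-symmetric Hunt process $(\omega_t,P_z)$ associated with $\CE$, and it has the following properties.
\begin{enumerate}[(i)]
 \item For q.e.\ $z$, its paths are $P_z$-almost surely continuous from $[0,\infty)$ to $\CM\cup\{\delta\}$.
 \item For Borel $u\in L^2(\nu)$, the integral $\CR u(z)=E_z\int_0^\infty e^{-t}u(\omega_t)\,dt$ converges absolutely for q.e.\ $z$. If $(1-A)^{-1}u$ has a continuous version $F$, then $\CR u=F$ q.e.
 \item Given a set of zero capacity, for q.e.\ $z$ the process $P_z$-almost surely never visits it.
\end{enumerate}
\end{proposition}

Existence and (i) are Theorems 7.2.1 and 4.5.3 of \cite{FOT11}. For (ii) see Theorem 4.2.3 and Lemma 2.1.4, and for (iii) see Theorems 4.1.1 and 4.2.1.

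\subsection{Construction of the Dirichlet form}

For $F,G\in\CC$, define
\[
 \CE(F,G)=\kappa\int_\CM\omega(DF\,DG)\,\nu(d\omega)\;,\qquad
 \CL F=\sum_jF_j\,b_{e_j}+\kappa\sum_{i,j}F_{ij}\,\omega(e_ie_j)\;.
\]
By \eqref{drift-bound} and Lemma~\ref{radon}, $\CL F\in L^2(\nu)$. Applying Theorem~\ref{ibp} to $GF_j$ and summing over $j$, we obtain
\begin{equation}\label{generator}
 \CE(F,G)=-\int_\CM G\,\CL F\,d\nu\;.
\end{equation}

\begin{lemma}\label{form}
The form $(\CE,\CC)$ is closable in $L^2(\nu)$. Its closure is a regular, strongly local Dirichlet form whose generator extends $\CL$.
\end{lemma}

\begin{proof}
The algebra $\CC$ separates points and vanishes nowhere, so it is uniformly dense in $C_c(\CM)$ by the Stone--Weierstrass theorem. After multiplication by a cutoff in $\omega(1)$, the approximants of a given function are supported in a fixed $K_k$. Hence $\CC$ is also dense in $L^2(\nu)$.

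By \eqref{generator}, $\CE$ is the form of the densely defined non-negative symmetric operator $-\CL$. It is therefore closable, and the generator of its closure extends $\CL$. If $\tau:\R\to\R$ is smooth with $\tau(0)=0$ and $|\tau'|\le1$, then $\tau(F)\in\CC$ and $D(\tau(F))=\tau'(F)DF$, so that $\CE(\tau(F),\tau(F))\le\CE(F,F)$. This Markov property passes to the closure (\cite{FOT11}, Theorem 3.1.1). The closure is thus a Dirichlet form, and it is regular with core $\CC$.

For strong locality, extend $D$ by continuity to a map from the domain of the closure to $L^2(\nu(d\omega)\,\omega(dx))$. The product rule $D(\chi F)=\chi DF+FD\chi$ persists for $\chi\in\CC$ and $F$ in this domain, since $\chi$ and $\omega((D\chi)^2)$ are bounded. Suppose that $F$ equals a constant $c$ almost everywhere on an open set $O\subset\CM$, and let $\chi\in\CC$ be supported in $O$. Then $\chi F=c\chi$ and $FD\chi=cD\chi$, so the product rule gives $\chi DF=0$. The maps $\omega\mapsto\omega(e_j)$ generate the topology of $\CM$, so countably many such sets $\{\chi\ne0\}$ cover $O$. Hence $DF=0$ almost everywhere on $O$. If $G$ is constant near $\supp F$, we conclude that $DG=0$ on $\supp F$ and $DF=0$ elsewhere, and so $\CE(F,G)=0$.
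\end{proof}

\subsection{Analysis of the Hunt process}

Let $(\omega_t,P_z)$ be the process given by Lemma~\ref{form} and Proposition~\ref{hunt}, and put $\phi_t=\phi_{\omega_t}$.

\begin{lemma}\label{martingale}
Let $F\in\CC$. For q.e.\ $z$, the process $F(\omega_t)-F(\omega_0)-\int_0^t\CL F(\omega_s)\,ds$ is a continuous local martingale under $P_z$.
\end{lemma}

\begin{proof}
Let $u=F-\CL F$. By Proposition~\ref{hunt}(ii) and (iii), for q.e.\ $z$ we have $\CR|u|(z)<\infty$ and, $P_z$-almost surely, $\CR u(\omega_t)=F(\omega_t)$ for all $t$. With $(\mathcal F_t)$ the filtration of the process, the Markov property gives
\[
 Y_t\coloneqq e^{-t}F(\omega_t)+\int_0^te^{-s}u(\omega_s)\,ds=E_z\Big[\int_0^\infty e^{-s}u(\omega_s)\,ds\,\Big|\,\mathcal F_t\Big]\;.
\]
So $Y$ is a martingale, and it is continuous by Proposition~\ref{hunt}(i). The process in the statement is $\int_0^te^s\,dY_s$.
\end{proof}

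\begin{proof}[Proof of Theorem~\ref{main}]
For each $k$, choose $\chi_k\in C_c^\infty(0,\infty)$ equal to $1$ near $[1/k,k]$. Outside a single set of zero capacity, every $z$ has the following three properties.
\begin{enumerate}[(a)]
 \item Under $P_z$ the paths are continuous, and Lemma~\ref{martingale} holds for the countably many functions $\chi_k(\omega(1))\,\omega(e_i)$ and $\chi_k(\omega(1))\,\omega(e_i)\,\omega(e_j)$.
 \item Almost surely, $\int_0^t(\Theta\one_{K_k})(\omega_s)\,ds<\infty$ for all $t$ and $k$.
 \item Almost surely, $\omega_s\in\CM_*$ for Lebesgue-almost every $s<\zeta$.
\end{enumerate}
Here (b) and (c) come from Proposition~\ref{hunt}(ii), applied to $u=\Theta\one_{K_k}$ and to $u=\one_{\CM\setminus\CM_*}$, for which $F=0$. By (c), $\omega_s$ is indeed the chaos of $n\phi_s$ for almost every $s<\zeta$.

Fix such a $z$. For $k$ large enough that $z(1)\in(1/k,k)$, let $\tau_k$ be the exit time of $\omega_t(1)$ from $(1/k,k)$. By continuity of the paths, $\omega_{t\wedge\tau_k}\in K_k$ for all $t$, and $\tau_k\uparrow\zeta$. For $h\in C^\infty(M)$, (b) and \eqref{drift-bound} allow us to define
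\[
 S^h_t=\omega_t(h)-\omega_0(h)-\int_0^tb_h(\omega_s)\,ds\;,\qquad t<\zeta\;.
\]
We claim that $S^h$, stopped at any $\tau_k$, is a continuous martingale, and that
\begin{equation}\label{bracket}
 \langle S^h\rangle_t=2\kappa\int_0^t\omega_s(h^2)\,ds\;,\qquad t<\zeta\;.
\end{equation}

On $K_k$, the operator $\CL$ sends the two functions in (a) to
\[
 b_{e_i}\qquad\text{and}\qquad\omega(e_i)\,b_{e_j}+\omega(e_j)\,b_{e_i}+2\kappa\,\omega(e_ie_j)\;.
\]
The first formula shows that $S^{e_i}_{t\wedge\tau_k}$ is a continuous local martingale. Comparing the second with It\^o's product rule gives $d\langle S^{e_i},S^{e_j}\rangle_t=2\kappa\,\omega_t(e_ie_j)\,dt$ up to $\tau_k$. The stopped brackets are bounded on bounded time intervals, so the stopped processes are square-integrable martingales. By linearity, the claim holds for $h$ in the span of the $e_j$.

For general $h$, let $h^N=\sum_{j\le N}h_je_j$. We have $\|h-h^N\|_\infty+\sup_{j>N}j^2|h_j|\to0$. Therefore $S^{h^N}_{t\wedge\tau_k}\to S^h_{t\wedge\tau_k}$ almost surely, by \eqref{drift-bound} and (b). Moreover,
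\[
 E_z\big(S^{h^N}_{t\wedge\tau_k}-S^{h^{N'}}_{t\wedge\tau_k}\big)^2\le2\kappa kt\,\|h^N-h^{N'}\|_\infty^2\;.
\]
So the convergence also holds in $L^2(P_z)$, and both the martingale property and \eqref{bracket} pass to the limit. This proves the claim for every $h$, with no further restriction on $z$.

Finally, let $h\not\equiv0$, the case $h\equiv0$ being trivial. Measures in $\CM_*$ have full support, so (c) gives $\omega_s(h^2)>0$ for almost every $s<\zeta$. By \eqref{bracket}, the integral
\[
 \int_0^{t\wedge\tau_k}\big(2\kappa\,\omega_s(h^2)\big)^{-1/2}\,dS^h_s
\]
is a continuous martingale with bracket $t\wedge\tau_k$. As $k\to\infty$, these martingales converge in $L^2$ to a continuous martingale with bracket $t\wedge\zeta$. Continue it after $\zeta$ by the increments of an independent Brownian motion. By L\'evy's theorem the result is a standard Brownian motion $B^h$. Since $2\kappa=n^2\sigma^2$,
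\[
 d\omega_t(h)=b_h(\omega_t)\,dt+n\sigma\sqrt{\omega_t(h^2)}\,dB^h_t\qquad\text{on }[0,\zeta)\;.
\]
This is \eqref{nqf} for NQF and \eqref{lqf} for LQF.
\end{proof}

\section{Applications and discussion}\label{discussion}

\subsection{Total volume and invariance}

\begin{proof}[Proof of Corollary~\ref{volume}]
The equations for $V$ are the case $h=1$ of Theorem~\ref{main}. Their drifts are at most $C(1+V_t)$, so $e^{-Ct}(1+V_t)$, stopped at $\tau_k$, is a positive supermartingale. Applying the maximal inequality and letting $k\to\infty$, we find that $V$ is almost surely bounded on $[0,\zeta\wedge T)$ for each $T<\infty$. If $\zeta<\infty$, then $\omega_t\to\delta$ as $t\uparrow\zeta$, and this now forces $V_t\to0$.

For LQF, the condition $\sigma^2\le-2\rho\,\qref(1)/n$ means that $q\le-1$. By It\^o's formula, the drift of $\log V_t$ is then
\[
 \frac{n\,\omega_t(f)-\kappa(q+1)}{V_t}\ge-n\|f\|_\infty\;.
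\]
On $\{\zeta<\infty\}$, the local martingale part of $\log V_t$ would thus tend to $-\infty$ as $t\uparrow\zeta$. This has probability zero, because it is a continuous time change of a Brownian motion. Hence the process is conservative. Its semigroup $(T_t)$ is $\nu$-symmetric, so $\int T_tu\,d\nu=\int u\,T_t1\,d\nu=\int u\,d\nu$ for all Borel $u\ge0$.
\end{proof}

\subsection{The role of the hypotheses}

Condition (A1) and the bound on $\sigma$ provide the Gaussian coordinates and a subcritical chaos. Conditions (A2) and (A2$'$) enter the proof only through the moment $\E Z^q$ in Lemma~\ref{radon}. The prescribing function enters through $W(\omega(f))$, which needs to be controlled only on the compact sets $K_k$. This is why LQF requires no sign condition on $f$.

The proof of Proposition~\ref{inversion} uses the martingale construction of the chaos, the resulting identity \eqref{shift}, and one moment of order $p>1$ at a slightly larger parameter. It never examines the covariance kernel or the local geometry of $M$. In particular, local conformal flatness, which \cite{Pia25} suggested could be weakened, can be omitted altogether.

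\begin{thebibliography}{DHKS24}

\bibitem[BSS23]{BSS23}
N.~Berestycki, S.~Sheffield and X.~Sun.
Equivalence of Liouville measure and Gaussian free field.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{59} (2023), no.~2. arXiv:1410.5407.

\bibitem[Bog98]{Bog98}
V.~I.~Bogachev.
\emph{Gaussian Measures}.
American Mathematical Society, 1998.

\bibitem[Bra95]{Bra95}
T.~P.~Branson.
Sharp inequalities, the functional determinant, and the complementary series.
\emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 3671--3742.

\bibitem[Bre03]{Bre03}
S.~Brendle.
Global existence and convergence for a higher order flow in conformal geometry.
\emph{Ann. of Math.} \textbf{158} (2003), 323--343.

\bibitem[DHKS24]{DHKS24}
L.~Dello Schiavo, R.~Herry, E.~Kopfer and K.-T.~Sturm.
Conformally invariant random fields, Liouville quantum gravity measures, and random Paneitz operators on Riemannian manifolds of even dimension.
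\emph{J. Lond. Math. Soc.} \textbf{110} (2024). arXiv:2105.13925.

\bibitem[DS22]{DS22}
J.~Dub\'edat and H.~Shen.
Stochastic Ricci flow on compact surfaces.
\emph{Int. Math. Res. Not.} (2022). arXiv:1904.10909.

\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed.
De Gruyter, 2011.

\bibitem[GJMS92]{GJMS92}
C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling.
Conformally invariant powers of the Laplacian, I: Existence.
\emph{J. London Math. Soc.} \textbf{46} (1992), 557--565.

\bibitem[JSW19]{JSW19}
J.~Junnila, E.~Saksman and C.~Webb.
Decompositions of log-correlated fields with applications.
\emph{Ann. Appl. Probab.} \textbf{29} (2019), 3786--3820.

\bibitem[Kah85]{Kah85}
J.-P.~Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} \textbf{9} (1985), 105--150.

\bibitem[Mau91]{Mau91}
B.~Maurey.
Some deviation inequalities.
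\emph{Geom. Funct. Anal.} \textbf{1} (1991), 188--197.

\bibitem[Pia25]{Pia25}
J.~Piazza.
Stochastic conformal flows in even dimensions.
arXiv:2506.01217 (2025).

\bibitem[Sha16]{Sha16}
A.~Shamov.
On Gaussian multiplicative chaos.
\emph{J. Funct. Anal.} \textbf{270} (2016), 3224--3261.

\bibitem[Vih24]{Vih24}
S.~Vihko.
Reconstruction of log-correlated fields from multiplicative chaos measures.
arXiv:2408.17219 (2024).

\end{thebibliography}

\end{document}
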